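\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\fK{\mathfrak{K}}
\def\hL{\hat{L}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\df}[1]{{\bf #1}}

\title[Nonextendible maps span the positive maps]{Finite Dimensional Nonextendible Maps Span the Positive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unital positive map is nonextendible if it is a direct summand of every unital positive map of which it is a compression. Such maps are to positive maps what $*$-representations are to completely positive maps. Woronowicz showed in 1976 that every positive map is a compression of a nonextendible one, which may act on an infinite dimensional space.

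We show that finite dimensions suffice. Every positive map $M_k\to M_n$ is a compression of a nonextendible map $M_k\to M_N$ with $N\le c_kn$, where $c_k$ is an explicit polynomial in $k$. The finite dimensional irreducible nonextendible maps are therefore the smallest family of irreducible maps which generates all positive maps between matrix algebras. The same theorem holds for nonnegative biquadratic forms and for the maximal matrix convex set over a Euclidean ball, but it fails for general cones. The proof is a descent on the dimension of the dilation subspace of Evert and Helton.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is dilation theory for positive maps which need not be completely positive. By Stinespring's theorem, a unital completely positive map $M_k\to M_n$ is a compression of a finite dimensional $*$-representation. For positive maps one first tries Jordan representations, that is, direct sums of copies of the identity and the transpose. Their compressions are the decomposable maps. For $k,n\ge2$ these exhaust the positive maps only when $kn\le 6$ \cite{S63,C75,W76b}.

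Woronowicz \cite{W76a} identified the maps which should take the place of representations and called them nonextendible. He showed that Jordan representations are nonextendible, that $M_2$ already has nonextendible maps of other kinds, and that every positive map is a compression of a nonextendible one. The last result anticipates the theorem of Dritschel and McCullough \cite{DM05} on maximal dilations. Like that theorem, it does not produce a finite dimensional dilation. This leaves the question of whether a positive map between matrix algebras has a nonextendible dilation which is again a map between matrix algebras.

In the language of matrix convexity this is the spanning problem for absolute (or free) extreme points, surveyed in \cite{EPS24}, for the set of all unital positive maps on $M_k$. No general principle decides it. Some compact matrix convex sets have no absolute extreme points at all \cite{E18}. Among them are complex free spectrahedra \cite{K19,P22} and projections of free spectrahedra which are closed under complex conjugation \cite{EP25}. The main affirmative result is the theorem of Evert and Helton \cite{EH19} that absolute extreme points span compact real free spectrahedra, which Evert \cite{E24} extended to pencils with compact coefficients. Positivity, however, is a continuum of inequalities, and the positive maps on a cone form a free spectrahedron only when the cone is a polyhedron \cite[Theorem 3.2]{FNT17}. We know of no earlier answer to the question even for $k=2$.

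We answer it for every $k$, see Theorem \ref{thm:Bound}:

{\it Every unital positive map $M_k\to M_n$, $k\ge2$, is a compression of a nonextendible map $M_k\to M_N$ with $N\le 448\,k^2\binom{2k+1}{5}^2\,n$.}

The strategy comes from \cite{EH19}. One collects the columns by which a map can be bordered into its dilation subspace, and uses a Schur complement to choose a dilation for which this subspace is smaller. Evert and Helton do this by adjoining one row and column maximally. Here that step is not enough. When a Schur complement touches zero at an isolated point, it uses up several parameters but imposes only one condition on later dilations. Our new ingredient is to adjoin a fixed block, called an anchor, which has more isolated zeros than it needs in order to be nonextendible. These zeros survive a small coupling to the given map, and the surplus cuts down the dilation subspace.

We now set up notation and state the two main results, Theorems \ref{thm:Span} and \ref{thm:Bound}.

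\subsection{Notation and definitions}

Throughout, $\K$ is $\R$ or $\C$, and $SM_n(\K)$ is the real vector space of self-adjoint $n\times n$ matrices over $\K$. We write $M_n$ for the complex matrix algebra and $\dagger$ for the Moore-Penrose inverse.

\subsubsection{Positive maps and nonextendible maps}

Let $E$ be a finite dimensional real vector space with a closed convex cone $E_+$, and fix an interior point $e$ of $E_+$. A linear map $\phi:E\to SM_n(\K)$ is a \df{positive map of size $n$} if $\phi(a)\succeq0$ for all $a\in E_+$. It is \df{unital} if $\phi(e)=I$, and \df{irreducible} if the matrices $\phi(a)$ have no nontrivial common reducing subspace in $\K^n$. Since $e$ is interior, $\ker\phi(e)$ is the common kernel of all the $\phi(a)$. We call $\phi$ \df{faithful} if this kernel is zero.

A unital positive map $\phi$ is \df{nonextendible} if the following holds. Whenever $\psi$ is a unital positive map from $E$ to the self-adjoint operators on a Hilbert space $\cH$ over $\K$, and $W:\K^n\to\cH$ is an isometry with $W^*\psi(a)W=\phi(a)$ for all $a$, we have
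\[
\psi(a)W=W\phi(a)\qquad\text{for all } a\in E.
\]
Direct summands of nonextendible maps are nonextendible.

\subsubsection{Quadratic cones}

Fix $d\ge2$. Let $\cP$ be the space of real polynomials of degree at most two on $\R^d$, and set
\[
\rho(x)=|x|^2,\qquad \cV_0=\operatorname{span}\{1,x_1,\dots,x_d,\rho\}.
\]
Let $\cV$ be any subspace with $\cV_0\subseteq\cV\subseteq\cP$, and put $D=\dim\cV$. Let $E$ be the dual of $\cV$, and let $E_+$ be the closed convex cone generated by the point evaluations. We call $E_+$ a \df{quadratic cone}. A positive map of size $n$ on $E$ is the same thing as a matrix polynomial
\[
L\in\cV\otimes SM_n(\K)\qquad\text{with}\qquad L(x)\succeq0\ \text{ for all }x\in\R^d,
\]
and we pass freely between the two descriptions. There are three main examples.

\begin{enumerate}
\item[(a)] Let $k\ge2$, identify $\C^{k-1}$ with $\R^{2k-2}$, and put $u(x)=(1,x)\in\C^k$. Take $\cV=\{u^*Au : A\in SM_k(\C)\}$. Then $E=SM_k(\C)$, evaluation at $x$ is $u(x)u(x)^*$, and $E_+$ is the positive semidefinite cone. With $e=I$ and $\K=\C$ we obtain the positive maps $M_k\to M_n$. Here $d=2k-2$ and $D=k^2$.

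\item[(b)] Let $k\ge3$, $d=k-1$ and $\cV=\cP$. Then $E_+$ is the positive semidefinite cone in $SM_k(\R)$. With $\K=\R$ the positive maps are the nonnegative biquadratic forms on $\R^k\times\R^n$.

\item[(c)] Let $g\ge3$, $d=g-1$ and $\cV=\cV_0$. The basis $1+\rho,2x_1,\dots,2x_d,1-\rho$ identifies $E_+$ with $\{(t,a)\in\R\times\R^g : |a|\le t\}$. With $e=(1,0)$, the unital positive maps are the self-adjoint tuples $(X_1,\dots,X_g)$ such that $\sum a_iX_i\preceq I$ whenever $|a|\le1$. These form the maximal matrix convex set $\cW^{\max}(\mathbb{B}_g)$ over the Euclidean ball.
\end{enumerate}

We reserve the letters $h$ and $m$ for the constants
\begin{equation}\label{eq:Constants}
h=\binom{d+3}{5},\qquad m=448\,h^2.
\end{equation}

\subsection{Nonextendible maps span}

Our first result says that the irreducible nonextendible maps of finite size generate all positive maps of finite size, and that none of them can be left out.

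\begin{theorem}\label{thm:Span}
Let $E_+$ be a quadratic cone and let $\K=\R$ or $\C$. Every positive map $\phi:E\to SM_n(\K)$ is a finite sum
\begin{equation}\label{eq:Span}
\phi(a)=\sum_i W_i^*\psi_i(a)W_i
\end{equation}
in which the $\psi_i$ are irreducible nonextendible maps whose sizes add up to at most $mDn$.

Moreover, let $\mathcal F$ be a family of irreducible unital positive maps of finite size which is closed under unitary equivalence. If every positive map of finite size has the form \eqref{eq:Span} with all $\psi_i\in\mathcal F$, then $\mathcal F$ contains every irreducible nonextendible map of finite size.
\end{theorem}

\begin{proof}
Restricting to the range of $\phi(e)$ gives $\phi=R^*\phi_1R$ with $\phi_1$ unital and of size at most $n$. Apply Theorem \ref{thm:Bound} below to $\phi_1$ and split the resulting nonextendible map into irreducible summands. This gives \eqref{eq:Span}.

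The second statement is proved as in \cite[Theorem 1.1]{EH19}. Let $\phi$ be irreducible and nonextendible, and write it as in \eqref{eq:Span} with $\psi_i\in\mathcal F$. The column with entries $W_i$ is an isometry, so $\psi_i(a)W_i=W_i\phi(a)$ for all $i$ and $a$. Take $i$ with $W_i\ne0$. The eigenspaces of $W_i^*W_i$ reduce $\phi$, and the range of $W_i$ reduces $\psi_i$. Hence $W_i$ is a multiple of a unitary, and $\phi\in\mathcal F$.
\end{proof}

In example (c), Theorem \ref{thm:Span} says that $\cW^{\max}(\mathbb{B}_g)$ is the matrix convex hull of its absolute extreme points for every $g\ge3$, over either field. For $g=2$ and $\K=\C$ this follows from Ando's theorem \cite{An73}, and one anticommuting pair generates the set. For $g\ge3$ anticommuting tuples no longer generate it \cite{EP25}.

\subsection{Dilations to nonextendible maps}

The second result bounds the size of the dilation in terms of the given map.

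\subsubsection{Dilations}

A \df{dilation} of a positive $L\in\cV\otimes SM_n(\K)$ is a positive $\hL\in\cV\otimes SM_N(\K)$ whose upper left $n\times n$ corner is $L$. Write $\cV^n=\cV\otimes\K^n$. Following \cite{EH19}, define the \df{dilation subspace} of $L$ by
\[
\fK_L=\left\{\beta\in\cV^n : \begin{pmatrix}L&\beta\\ \beta^*&\gamma\end{pmatrix}\text{ is positive for some }\gamma\in\cV\right\}.
\]
By Lemma \ref{lem:DiSub} this is a $\K$-linear space which contains $L\K^n=\{Lv: v\in\K^n\}$. If $L$ is faithful then $\dim L\K^n=n$, and we define the \df{defect} of $L$ to be
\[
\dft L=\dim_\K\fK_L-n,\qquad\text{so that}\qquad 0\le\dft L\le(D-1)n.
\]

\subsubsection{The size of a nonextendible dilation}

\begin{theorem}\label{thm:Bound}
Let $E_+$ be a quadratic cone and let $\phi:E\to SM_n(\K)$ be a unital positive map. There are an integer
\[
N\le n+m\dft\phi\le mDn,
\]
a nonextendible map $\psi:E\to SM_N(\K)$, and an isometry $W:\K^n\to\K^N$ such that $\phi(a)=W^*\psi(a)W$ for all $a\in E$.
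\end{theorem}

The proof is in Section \ref{sec:BoundProof}. Example (a) gives the statement displayed at the start of the paper.

\subsection{Reader's guide}

Section \ref{sec:Descent} defines anchors and uses them to prove Theorem \ref{thm:Descent}, which says that a positive defect can always be lowered. Theorem \ref{thm:Bound} follows by iteration. Section \ref{sec:Anchors} constructs an anchor from two grids of lines. Section \ref{sec:Remarks} discusses the bound, gives a cone for which the main theorems fail, and restates the results for operator systems. The appendix contains a perturbation lemma used in Sections \ref{sec:Descent} and \ref{sec:Anchors}.

\section{Lowering the defect}\label{sec:Descent}

\subsection{The dilation subspace}

We begin with the counterpart of \cite[Lemma 2.1]{EH19}. Linear criteria for nonextendibility go back to \cite{W76a}.

\begin{lemma}\label{lem:DiSub}
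Let $L\in\cV\otimes SM_n(\K)$ be positive.
\begin{enumerate}
\item\label{it:Dom} A column $\beta\in\cV^n$ lies in $\fK_L$ if and only if $\beta\beta^*\preceq c(1+\rho)L$ on $\R^d$ for some $c>0$. In that case, for every $x$,
\[
\beta(x)\perp\ker L(x)\qquad\text{and}\qquad \beta(x)^*L(x)^\dagger\beta(x)\le c(1+\rho(x)).
\]
The set $\fK_L$ is a subspace which contains $L\K^n$.
\item\label{it:Corner} If $\hL$ is a dilation of $L$ and $(\eta,\sigma)\in\fK_{\hL}$, where $\eta$ consists of the first $n$ entries, then $\eta\in\fK_L$.
\item\label{it:Nonext} If $L$ is unital, then $L$ is nonextendible if and only if $\dft L=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\gamma\in\cV$ is bounded above by some $c(1+\rho)\in\cV$. So in the definition of $\fK_L$ we may take $\gamma=c(1+\rho)$, and the two Schur complements give the assertions about $\beta$ in \eqref{it:Dom}. The inequality $(\beta+\eta)(\beta+\eta)^*\preceq2\beta\beta^*+2\eta\eta^*$ shows that $\fK_L$ is a subspace. For $\beta=Lv$ take $\gamma=v^*Lv$. Item \eqref{it:Corner} follows by deleting rows and columns.

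For \eqref{it:Nonext}, regard elements of $\cV^n$ as linear maps on $E$. Suppose $\dft L=0$, and let $\psi$ and $W$ be as in the definition of nonextendibility. Given $y\perp\ran W$, compress $\psi$ to $\ran W+\K y$. This shows that $\beta(a)=W^*\psi(a)y$ lies in $\fK_L$, so $\beta=Lv$ for some $v$. Evaluation at $e$ gives $v=W^*y=0$. Hence $\ran W$ reduces $\psi$, as required.

Conversely, let $\beta\in\fK_L\setminus L\K^n$. Subtracting $L\beta(e)$, we may assume $\beta(e)=0$. Border $L$ by $\beta$ and $\gamma=c(1+\rho)$, and rescale the last row and column so that $\gamma(e)=1$. The result is a unital dilation which does not split.
\end{proof}

\subsection{Anchors}

Let $F$ be a smooth function with values in $SM_m(\R)$. A point $z$ is a \df{nondegenerate zero} of $F$ if $\ker F(z)$ is one dimensional and $F(x)\succeq c|x-z|^2I$ near $z$ for some $c>0$. A nonzero element of $\ker F(z)$ is a \df{null vector}. Such zeros are called quadratic in \cite{HHMS15}. That paper and \cite{BS20} construct extreme positive maps by prescribing zeros.

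An \df{anchor} is a matrix polynomial $Z\in\cV_0\otimes SM_m(\R)$, together with distinct points $z_1,\dots,z_J\in\R^d$, which has the following properties.
\begin{enumerate}
\item[(A1)] Each $z_j$ is a nondegenerate zero of $Z$, with null vector $\xi_j$. At all other points $Z\succ0$, and the coefficient of $\rho$ in $Z$ is positive definite.
\item[(A2)] The matrices $\xi_j\xi_j^T$ are linearly independent.
\item[(A3)] The kernel of the map
\[
T:\cP\otimes\R^m\to\R^J,\qquad T\sigma=\big(\xi_j^T\sigma(z_j)\big)_{j=1}^J,
\]
is $Z\R^m$.
\item[(A4)] $J>m\dim\cP$.
\end{enumerate}
Condition (A3) is a form of Woronowicz's condition, called the strong spanning property in \cite{CS12}. It remains true with $\C$ in place of $\R$, as one sees by taking real and imaginary parts. Condition (A4) provides the surplus of zeros.

\begin{prop}\label{prop:Anchor}
For every $d\ge2$ there is an anchor of size $m=448h^2$.
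\end{prop}

We prove this in Section \ref{sec:Anchors}. The spaces $\cV_0$ and $\cP$ are invariant under the similarities $x\mapsto a+Sx$, where $S$ is a positive multiple of an orthogonal matrix. Thus an anchor can be moved by a similarity. The moved anchor has zeros $a+Sz_j$ and the same null vectors. This freedom lets an anchor distinguish any given rational function from the elements of $\cV$.

\begin{lem ma}\label{lem:Position}
\end{lem ma}

\begin{lemma}\label{lem:Place}
Let $\Omega\subseteq\R^d$ be the complement of a proper algebraic set. Let $Q\notin\cV$ be a real rational function without poles in $\Omega$ such that $|Q|\le c(1+\rho)$ on $\Omega$. Then there are an anchor with all its zeros in $\Omega$ and a vector $v\in\R^m$ such that
\begin{equation}\label{eq:Place}
\big((\xi_j^Tv)\,Q(z_j)\big)_{j=1}^J\notin T(\cV^m).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $Q$ is a polynomial. The bound gives $Q\in\cP$. Translate an anchor so that its zeros lie in $\Omega$, and take any $v\ne0$. If $T(Qv)=T\sigma$ with $\sigma\in\cV^m$, then (A3) gives $Qv-\sigma\in Z\K^m\subseteq\cV^m$. This contradicts $Q\notin\cV$.

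Now suppose that $Q$ is not a polynomial, and take any anchor. By (A4) there is a nonzero $(c_j)\in\R^J$ orthogonal to the range of $T$, say with $c_1\ne0$. The same vector is orthogonal to the range of $T$ for each moved anchor. Put $v=\xi_1$ and $w_j=c_j\xi_j^Tv$, so that $w_1\ne0$. It suffices to find $S$ such that
\begin{equation}\label{eq:Poles}
a\longmapsto\sum_j w_j\,Q(a+Sz_j)
\end{equation}
is not the zero rational function. Indeed, for generic $a$ the points $a+Sz_j$ then lie in $\Omega$ and the sum is nonzero, which gives \eqref{eq:Place} for the moved anchor.

Write $Q=Q_1/Q_2$ in lowest terms and let $p$ be an irreducible factor of $Q_2$. Translation preserves the top degree part of $p$. So if $p(\,\cdot+y)$ divides $Q_2$, then $p(\,\cdot+y)$ is one of finitely many polynomials. As $p$ is not constant, the set of such $y\in\R^d$ has measure zero. The matrices $S$ act transitively on $\R^d\setminus\{0\}$, so we may choose $S$ such that none of the vectors $S(z_1-z_j)$, $j\neq1$, lies in this set. Then $p(a+Sz_1)$ divides the denominator of the first term of \eqref{eq:Poles} and of no other term. Hence the sum is not zero.
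\end{proof}

\subsection{Dilating by an anchor lowers the defect}

\begin{theorem}\label{thm:Descent}
Let $L\in\cV\otimes SM_n(\K)$ be positive and faithful, with $\dft L>0$. Then $L$ has a faithful dilation $\hL$ of size $n+1$ or $n+m$ such that
\[
\dft\hL<\dft L.
\]
\end{theorem}

\begin{proof}
Choose $\beta\in\fK_L\setminus L\K^n$. Let $r$ be the largest rank of $L(x)$, and let $\chi(x)$ be the sum of the principal $r\times r$ minors of $L(x)$. The rank equals $r$ exactly on the dense open set $\Omega=\{\chi\ne0\}$. By the Cayley-Hamilton theorem, $L^\dagger$ agrees on $\Omega$ with a polynomial matrix divided by $\chi^2$. Hence
\[
Q=\beta^*L^\dagger\beta
\]
is a real rational function without poles in $\Omega$. By Lemma \ref{lem:DiSub}, $0\le Q\le c(1+\rho)$ on $\Omega$.

\smallskip
\noindent{\it Case 1: $Q\in\cV$.} Here one row and column suffice, as in \cite{EH19}. Put
\[
\hL=\begin{pmatrix}L&\beta\\ \beta^*&Q\end{pmatrix}.
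\]
Its Schur complement vanishes on $\Omega$. So $\hL\succeq0$ on $\Omega$, and hence on $\R^d$. It is faithful because $L$ is faithful and $\beta\notin L\K^n$. At each point of $\Omega$ the vector $(-L^\dagger\beta,1)$ lies in the kernel of $\hL$. Lemma \ref{lem:DiSub} then shows that every $(\eta,\sigma)\in\fK_{\hL}$ satisfies $\eta\in\fK_L$ and $\sigma=\beta^*L^\dagger\eta$ on $\Omega$. Thus $\dim\fK_{\hL}\le\dim\fK_L$. Since the size has grown by one, the defect has dropped.

\smallskip
\noindent{\it Case 2: $Q\notin\cV$.} Take $Z$ and $v$ from Lemma \ref{lem:Place}. By (A2) there are $\Delta_1,\dots,\Delta_J\in SM_m(\R)$ such that $\xi_j^T\Delta_i\xi_j$ is $1$ for $i=j$ and $0$ otherwise. Apply Lemma \ref{lem:Persist} to $F_t=Z-tQvv^T$. We obtain balls $U_j\subseteq\Omega$ about $z_j$ and smooth functions $s_j(t)$, $z_j(t)$, $\xi_j(t)$ with values $0$, $z_j$, $\xi_j$ at $t=0$. With $Z_t=Z+\sum_j s_j(t)\Delta_j$, the matrix
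\begin{equation}\label{eq:Schur}
Z_t-tQvv^T
\end{equation}
is positive semidefinite on $U_j$ and has the null vector $\xi_j(t)$ at $z_j(t)$. By (A1) we have $Z\succeq c'(1+\rho)I$ outside $\bigcup U_j$ for some $c'>0$. Hence, for small $t$, the matrix \eqref{eq:Schur} is positive definite on $\Omega\setminus\bigcup U_j$.

For small $t>0$ put
\[
\hL=\begin{pmatrix}L&\sqrt t\,\beta v^T\\ \sqrt t\,v\beta^*&Z_t\end{pmatrix}\in\cV\otimes SM_{n+m}(\K).
\]
On $\Omega$ its Schur complement is \eqref{eq:Schur}, so $\hL$ is positive. It is faithful because $L$ is faithful and \eqref{eq:Schur} is invertible at some point of $\Omega$. The kernel of $\hL(z_j(t))$ contains
\begin{equation}\label{eq:Null}
\Big(-\sqrt t\,\big(v^T\xi_j(t)\big)\,(L^\dagger\beta)(z_j(t)),\ \ \xi_j(t)\Big).
\end{equation}

Define $T_t:\fK_L\oplus\cV^m\to\K^J$ by
\[
T_t(\eta,\sigma)_j=\xi_j(t)^T\sigma(z_j(t))-\big(\xi_j(t)^Tv\big)\,(\beta^*L^\dagger\eta)(z_j(t)).
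\]
This map depends continuously on $t$. By (A3) the space $T(\cV^m)$ has dimension $(D-1)m$. It lies in the range of $T_0$, and by \eqref{eq:Place} it does not contain $T_0(\beta,0)$. Therefore $T_t$ has rank at least $(D-1)m+1$ for $t=0$, and so for all small $t$.

If $(\eta,\sigma)\in\fK_{\hL}$, then Lemma \ref{lem:DiSub} and \eqref{eq:Null} give $(\sqrt t\,\eta,\sigma)\in\ker T_t$. Consequently
\[
\dim\fK_{\hL}\le\dim\fK_L+Dm-\big((D-1)m+1\big)=\dim\fK_L+m-1.
\]
Since the size has grown by $m$, the defect has dropped.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:Bound}}\label{sec:BoundProof}

Apply Theorem \ref{thm:Descent} at most $\dft\phi$ times. This gives a faithful dilation $\psi_0$ of $\phi$ which has defect zero and size $N\le n+m\dft\phi$. Set
\[
R=\psi_0(e)^{1/2},\qquad \psi=R^{-1}\psi_0R^{-1},\qquad W=R\begin{pmatrix}I_n\\0\end{pmatrix}.
\]
Then $\psi$ is unital, $W^*\psi W=\phi$, and $W^*W=\phi(e)=I$. Since $\fK_\psi=R^{-1}\fK_{\psi_0}$, the defect of $\psi$ is zero. By Lemma \ref{lem:DiSub}\eqref{it:Nonext}, $\psi$ is nonextendible. \qed

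\section{Construction of an anchor}\label{sec:Anchors}

This section proves Proposition \ref{prop:Anchor}, and all scalars in it are real. We attach a $2\times2$ block to each line of a grid and create a zero at each crossing. The number of zeros is then quadratic in the size. One grid does not give (A3). So we couple two grids, and the zeros of each remove the defect of the other.

\subsection{Lines as Schur complements}

For a function $f$ on $\R^d\setminus\{0\}$ define
\[
f^\flat(x)=\rho(x)\,f\big(x/\rho(x)\big).
\]
This operation is an involution. It exchanges $1$ and $\rho$ and fixes each $x_i$, so it preserves $\cV_0$. Put $\cW=\{f^\flat: f\in\cP\}$. Then $\cV_0\subseteq\cW$, and $\rho f$ is a polynomial of degree at most four for each $f\in\cW$. We shall first obtain (A3) with $\cW$ in place of $\cP$, and apply $\flat$ at the end.

For a line $\ell=y+\R u$ with $|u|=1$, set
\[
\tau_\ell(x)=\langle x-y,u\rangle,\qquad
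G_\ell(x)=\begin{pmatrix}1&\tau_\ell(x)\\ \tau_\ell(x)&|x-y|^2\end{pmatrix},\qquad
\delta_\ell=\det G_\ell.
\]
The entries of $G_\ell$ lie in $\cV_0$, and $\delta_\ell(x)$ is the squared distance from $x$ to $\ell$. For $\eta=(\eta',\eta'')\in\cW^2$ write
\[
N_\ell\eta=\eta''-\tau_\ell\eta'.
\]
Note that $\rho N_\ell\eta$ is a polynomial of degree at most five.

\begin{lemma}\label{lem:Block}
Suppose $0\notin\ell$ and $\eta\in\cW^2$. If $\delta_\ell$ divides $\rho N_\ell\eta$, then $\eta\in G_\ell\R^2$.
\end{lemma}

\begin{proof}
Let $f=G_\ell^{-1}\eta$. Its entries are $f''=N_\ell\eta/\delta_\ell$ and $f'=\eta'-\tau_\ell f''$, so $\rho f$ is a polynomial. The function $\tilde f(x)=f(x/\rho(x))$ satisfies
\begin{equation}\label{eq:Inverted}
G_\ell^\flat\tilde f=\eta^\flat\in\cP\otimes\R^2.
\end{equation}
Thus $\tilde f$ becomes a polynomial on multiplication by a power of $\rho$, and also on multiplication by $\det G_\ell^\flat$. Now
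\[
\det G_\ell^\flat=\rho^2\,\delta_\ell(x/\rho)\equiv-\langle x,u\rangle^2\pmod\rho .
\]
Since $d\ge2$, the polynomial $\rho$ is irreducible over $\R$, so it is coprime to $\det G_\ell^\flat$. Hence $\tilde f$ is a polynomial. The quadratic part of $G_\ell^\flat$ is $\rho\,G_\ell(0)$, and $G_\ell(0)$ is invertible. Comparing degrees in \eqref{eq:Inverted} shows that $\tilde f$ is constant.
\end{proof}

Let $\cL$ be a finite family of lines. Define maps $\iota$ and $\Theta(x)$ from $\R^{\cL}$ to $\bigoplus_{\ell\in\cL}\R^2$ by
\[
(\iota p)_\ell=(0,p_\ell),\qquad (\Theta(x)p)_\ell=(-\tau_\ell(x)p_\ell,\ p_\ell).
\]
Thus $(\Theta^T\eta)_\ell=N_\ell\eta_\ell$. For a constant symmetric matrix $C$ indexed by $\cL$, put
\[
Z_C=\bigoplus_{\ell\in\cL}G_\ell+\iota C\iota^T,\qquad P_C=\diag(\delta_\ell)+C.
\]
Then $P_C$ is a Schur complement of $Z_C$, and $Z_C$ is congruent to $I\oplus P_C$ by a polynomial matrix of determinant $\pm1$. Moreover $Z_C\Theta=\iota P_C$. Therefore
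\begin{equation}\label{eq:Theta}
\ker Z_C(x)=\Theta(x)\ker P_C(x),\qquad \iota^TZ_C^{-1}=P_C^{-1}\Theta^T,
\end{equation}
where the second identity holds wherever $P_C$ is invertible.

\subsection{Two grids}

Let $\cC$ be the set of points of $\R^{d-2}$ whose coordinates are nonnegative integers with sum at most five. It has $h$ elements, and a polynomial of degree at most five which vanishes on $\cC$ is zero. (For $d=2$ it is a single point.) Put $q=56h$. The \df{standard grid} consists of the $2qh$ lines
\[
V_{a,w}=\{a\}\times\R\times\{w\},\qquad H_{b,w}=\R\times\{b\}\times\{w\},
\]
where $a,b\in\{1,\dots,q\}$ and $w\in\cC$. We call the $V_{a,w}$ vertical. Two lines of the grid meet only at the $q^2h$ \df{crossings} $z=(a,b,w)$. Exactly two lines pass through such a point, namely $V=V_{a,w}$ and $H=H_{b,w}$. Let $p_z$ be the vector indexed by the lines whose entries are $1$ at $V$, $-1$ at $H$, and $0$ elsewhere.

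\begin{lemma}\label{lem:Grids}
There are images $\cL_1,\cL_2$ of the standard grid under rigid motions with the following properties.
\begin{enumerate}
\item[(G1)] No line passes through the origin.
\item[(G2)] No line of one grid is parallel to a line of the other, and no crossing of one grid lies on a line of the other.
\item[(G3)] If $V$ is a line of one grid and $\ell\ne\ell'$ are lines of the other, then the restrictions of $\delta_\ell$ and $\delta_{\ell'}$ to $V$ are coprime polynomials in one variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the second grid so that none of its lines is parallel to a line of the first, and then translate it generically. This gives (G2).

For (G3), note that over $\R$ the polynomial $\delta_\ell$ is irreducible if $d\ge3$ and is the square of an affine function if $d=2$. Its real zero set is $\ell$. So $\delta_\ell$ and $\delta_{\ell'}$ are coprime, and their common zero set in $\C^d$ has dimension at most $d-2$. The complex lines parallel to $V$ which meet this set therefore lie in a hypersurface. Hence (G3) fails only for translations in a proper algebraic set.

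Finally, translate both grids together to obtain (G1).
\end{proof}

Let $\cX_\nu$ be the set of crossings of $\cL_\nu$, for $\nu=1,2$. For $\lambda\ge0$, let $Y_\nu$ and $P_\nu$ be the matrices $Z_C$ and $P_C$ formed from $\cL_\nu$ with $C=\lambda\one\one^T$, where $\one$ is the all ones vector. Each $Y_\nu$ has size $4qh=m/2$, and
\begin{equation}\label{eq:Form}
p^TP_\nu(x)p=\sum_{\ell\in\cL_\nu}\delta_\ell(x)p_\ell^2+\lambda\Big(\sum_{\ell\in\cL_\nu} p_\ell\Big)^2.
\end{equation}

\begin{lemma}\label{lem:Zeros}
Let $\lambda>0$. Each $z\in\cX_\nu$ is a nondegenerate zero of $Y_\nu$, with null vector $\xi_z=\Theta(z)p_z$. Outside any neighborhood of $\cX_\nu$ we have $P_\nu\succeq cI$ for some $c>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Form}, $P_\nu(x)$ is singular only when $x$ lies on two lines, and $\ker P_\nu(z)=\R p_z$ at a crossing $z=V\cap H$. Near $z$, the form \eqref{eq:Form} is bounded below by a positive multiple of
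\[
\delta_Vp_V^2+\delta_Hp_H^2+(p_V+p_H)^2+\sum_{\ell\ne V,H}p_\ell^2.
\]
We have $\delta_Vp_H^2\le2\delta_Vp_V^2+2\delta_V(p_V+p_H)^2$, and likewise with $V$ and $H$ exchanged. So near $z$ the form is bounded below by a positive multiple of $(\delta_V+\delta_H)|p|^2$. Since $\delta_V+\delta_H\ge|x-z|^2$, the zero is nondegenerate.

On bounded sets the last assertion follows by compactness. Outside a large ball, each point is at distance less than $1/2$ from at most one line of $\cL_\nu$. There \eqref{eq:Form} dominates one of the finitely many positive definite forms $\frac14\sum_{\ell\ne\ell_0}p_\ell^2+\lambda(\sum_\ell p_\ell)^2$.
\end{proof}

\subsection{Each grid removes the defect of the other}

Define
\[
T_\nu:\cW^{m/2}\to\R^{\cX_\nu},\qquad (T_\nu\sigma)(z)=p_z^T\Theta(z)^T\sigma(z)=\xi_z^T\sigma(z).
\]
This map does not depend on $\lambda$. For a constant matrix $B$ with rows indexed by $\cL_1$ and columns indexed by $\cL_2$, and for $\eta\in\cW^{m/2}$, put
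\begin{align*}
(S_1\eta)(z)&=p_z^TB^TP_1(z)^{-1}\Theta(z)^T\eta(z)\qquad(z\in\cX_2),\\
(S_2\eta)(z)&=p_z^TB\,P_2(z)^{-1}\Theta(z)^T\eta(z)\qquad\ \,(z\in\cX_1).
\end{align*}
In the definition of $S_\nu$, the map $\Theta$ is that of $\cL_\nu$. By (G2) the inverses exist for every $\lambda\ge0$.

\begin{lemma}\label{lem:Detect}
There are $\lambda>0$ and $B$ such that, for all $\eta\in\cW^{m/2}$,
\[
S_1\eta\in\ran T_2\ \Rightarrow\ \eta\in Y_1\R^{m/2},\qquad\quad
S_2\eta\in\ran T_1\ \Rightarrow\ \eta\in Y_2\R^{m/2}.
\]
\end{lemma}

\begin{proof}
If $\eta=Y_1v$ with $v$ constant, then \eqref{eq:Theta} gives $S_1\eta=T_2(\iota B^T\iota^Tv)$. So the map induced by $S_1$ into $\R^{\cX_2}/\ran T_2$ has rank at most $(\dim\cW-1)m/2$. The first implication says that this bound is attained. The entries of the induced map are rational functions of $(\lambda,B)$ without poles for $\lambda\ge0$. Hence, if the bound is attained at one point with $\lambda=0$, it is attained at almost every point with $\lambda>0$. The same applies to $S_2$. By symmetry, it therefore suffices to prove the first implication for $\lambda=0$ and one choice of $B$.

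Use coordinates in which $\cL_2$ is the standard grid. (We still write $\rho$ for the squared distance to the original origin.) Divide the $2qh$ lines of $\cL_1$ into $8h$ groups $\mathcal B_1,\dots,\mathcal B_{8h}$ of $q/4$ lines each. Put $I_s=\{6s+1,\dots,6s+6\}$. These sets lie in $\{7,\dots,q\}$, since $48h+6\le q$. Let the entry of $B$ in position $(\ell,V_{a,w})$ be $1$ if $\ell\in\mathcal B_s$ and $a\in I_s$ for some $s$. Let all other entries be $0$.

Suppose $S_1\eta=T_2\sigma$. Write $g_\ell=\rho N_\ell\eta_\ell$ for $\ell\in\cL_1$, and $F=\rho\,S_1\eta$. Since $\lambda=0$,
\begin{equation}\label{eq:Data}
F(a,b,w)=\begin{cases}0&\text{if }a\le6,\\[2pt]
\displaystyle\sum_{\ell\in\mathcal B_s}\frac{g_\ell}{\delta_\ell}(a,b,w)&\text{if }a\in I_s.\end{cases}
\end{equation}
On the other hand, the equation $F=\rho\,T_2\sigma$ gives
\[
F(a,b,w)=\alpha_{a,w}(b)-\kappa_{b,w}(a),
\]
where $\alpha_{a,w}$ and $\kappa_{b,w}$ are polynomials of degree at most five in one variable. They are the restrictions of $\rho N_\ell\sigma_\ell$ to $\ell$, for $\ell=V_{a,w}$ and $\ell=H_{b,w}$ respectively.

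By \eqref{eq:Data} we have $\kappa_{b,w}(i)=\alpha_{i,w}(b)$ for $i=1,\dots,6$. Let $\pi_1,\dots,\pi_6$ be the Lagrange polynomials for the nodes $1,\dots,6$. Then
\[
F(a,b,w)=\alpha_{a,w}(b)-\sum_{i=1}^6\pi_i(a)\,\alpha_{i,w}(b).
\]
So for fixed $a$ and $w$, the function $b\mapsto F(a,b,w)$ agrees on $\{1,\dots,q\}$ with a polynomial of degree at most five.

Fix $s$, $a\in I_s$ and $w\in\cC$. On the line $V_{a,w}$, the function $\sum_{\ell\in\mathcal B_s}g_\ell/\delta_\ell$ agrees with that polynomial at $q$ points. Clearing denominators gives a polynomial of degree at most $q/2+5<q$ with $q$ roots. Hence the two functions agree on the whole line. By (G3), it follows that the restriction of $\delta_\ell$ to $V_{a,w}$ divides that of $g_\ell$ for each $\ell\in\mathcal B_s$.

Now fix $\ell\in\mathcal B_s$. By (G2) the coefficient of $x_2^2$ in $\delta_\ell$ is a nonzero constant. Division with respect to $x_2$ gives
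\[
g_\ell=\delta_\ell\,g+r_1x_2+r_0,
\]
where $g$ is a polynomial and $r_0,r_1$ are polynomials of degree at most five in the variables other than $x_2$. By the previous paragraph, $r_0$ and $r_1$ vanish on $I_s\times\cC$. As $I_s$ has six elements, they are zero. Thus $\delta_\ell$ divides $g_\ell$, and Lemma \ref{lem:Block} gives $\eta_\ell\in G_\ell\R^2$. This holds for every $\ell\in\cL_1$, so $\eta\in Y_1\R^{m/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Anchor}}

Fix $\lambda$ and $B$ as in Lemma \ref{lem:Detect}, and put $\cX=\cX_1\cup\cX_2$. Using the family $\cL_1\cup\cL_2$, define
\[
C(t)=\begin{pmatrix}\lambda\one\one^T&tB\\ tB^T&\lambda\one\one^T\end{pmatrix},\qquad
F_t=Z_{C(t)}+t^2(1+\rho)I.
\]
Then $F_0=Y_1\oplus Y_2$. By Lemma \ref{lem:Zeros} and (G2), each $z\in\cX$ is a nondegenerate zero of $F_0$. We extend $p_z$ and $\xi_z$ by zeros. For $z=V\cap H$ let $C_z$ be the symmetric matrix with entries $-1/2$ in positions $(V,H)$ and $(H,V)$ and zeros elsewhere. Put $\Delta_z=\iota C_z\iota^T$. Then $\xi_{z'}^T\Delta_z\xi_{z'}=p_{z'}^TC_zp_{z'}$ is $1$ if $z=z'$ and $0$ otherwise.

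Lemma \ref{lem:Persist} now gives disjoint balls $U_z$, which we take to miss the origin, and functions $s_z(t)$, $z(t)$, $\xi_z(t)$. Set
\[
Z_t=F_t+\sum_{z\in\cX}s_z(t)\Delta_z\in\cV_0\otimes SM_m(\R).
\]
We check the four properties for small $t\ne0$.

On $U_z$ the matrix $Z_t$ is positive definite except for a nondegenerate zero at $z(t)$. We can write $Z_t=Z_{C'}+t^2(1+\rho)I$ with $C'$ close to $C(0)$. By Lemma \ref{lem:Zeros}, $P_{C'}\succeq0$ outside $\bigcup U_z$, and so $Z_t\succeq t^2(1+\rho)I$ there. This proves (A1), and also $Z_t(0)\succ0$. Property (A2) holds at $t=0$ because of the matrices $\Delta_z$, and it persists for small $t$. For (A4), the number of zeros is $J=2q^2h=14hm$, and
\[
14h=\frac{14\,(d+3)d(d-1)}{60}\binom{d+2}{2}>\binom{d+2}{2}=\dim\cP .
\]

It remains to prove (A3) with $\cW$ in place of $\cP$. Conjugation by $I\oplus(-I)$ takes $F_t$ to $F_{-t}$ and fixes each $\Delta_z$. By Lemma \ref{lem:Persist}, $s_z(t)=O(t^2)$ and $z(t)=z+O(t^2)$. Let $z\in\cX_2$, and differentiate $Z_t(z(t))\xi_z(t)=0$ at $t=0$. Since $\xi_z'(0)\perp\xi_z$, we obtain
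\[
\xi_z'(0)=\big(-Y_1(z)^{-1}\iota Bp_z,\ 0\big).
\]
In view of \eqref{eq:Theta}, for $\sigma=(\sigma_1,\sigma_2)\in\cW^m$ this gives
\begin{equation}\label{eq:Expand}
\xi_z(t)^T\sigma(z(t))=(T_2\sigma_2)(z)-t\,(S_1\sigma_1)(z)+O(t^2\|\sigma\|).
\end{equation}
Here we have fixed an inner product on $\cW^m$. For $z\in\cX_1$ the same formula holds with the indices $1$ and $2$ exchanged.

Let $\mathcal N_t$ be the space of $\sigma\in\cW^m$ such that $\xi_z(t)^T\sigma(z(t))=0$ for all $z\in\cX$. It contains the $m$ dimensional space $Z_t\R^m$. Suppose it is larger along a sequence of nonzero $t$ tending to $0$. Choose unit vectors $\sigma^t\in\mathcal N_t$ orthogonal to $F_0\R^m$, and pass to a subsequence converging to a unit vector $\sigma\perp F_0\R^m$. By \eqref{eq:Expand},
\[
S_1\sigma_1^t=T_2(\sigma_2^t/t)+O(t).
\]
Since $\ran T_2$ is closed, $S_1\sigma_1\in\ran T_2$. Likewise $S_2\sigma_2\in\ran T_1$. Lemma \ref{lem:Detect} gives $\sigma\in F_0\R^m$, a contradiction. Hence $\mathcal N_t=Z_t\R^m$ for all small $t\ne0$.

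Fix such a $t$ and put $Z=Z_t^\flat$. Its zeros are the points $z(t)/\rho(z(t))$. They are nondegenerate and have the same null vectors $\xi_z(t)$. The operation $\flat$ exchanges the value at the origin with the coefficient of $\rho$, and both of these are positive definite. So $Z$ satisfies (A1), (A2) and (A4). Finally, if $\sigma\in\cP\otimes\R^m$ and $T\sigma=0$, then $\sigma^\flat\in\mathcal N_t$, and so $\sigma\in Z\R^m$. This is (A3). \qed

\section{Remarks}\label{sec:Remarks}

\subsection{The size of the dilation}

For fixed $k$ the bound in Theorem \ref{thm:Bound} is linear in $n$, which is the best possible order since $N\ge n$. We have not tried to optimize the constant. For $k=2$ the proof gives $N\le1345\,n$. The theorem involves no closure or approximation, and it assumes nothing about the zeros of $\phi$. This matters because limits of nonextendible maps need not be nonextendible \cite{KW79}.

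Theorem \ref{thm:Span} extends to every finite dimensional $C^*$-algebra $\bigoplus_iM_{k_i}$. A positive map on it is a sum of positive maps on the summands, and summands with $k_i=1$ are trivial. So one need only check that a nonextendible map $\psi$ on $M_{k_i}$ remains nonextendible on the whole algebra. Let $\chi$ be a unital positive map which compresses to $a\mapsto\psi(a_i)$, and let $1_i$ be the unit of $M_{k_i}$. Then $\chi(1-1_i)$ is positive with zero compression, so $\chi$ sends the other summands to operators which vanish on the space of $\psi$. Now apply nonextendibility of $\psi$ to the unital positive map $a_i\mapsto\chi(a_i)+k_i^{-1}\operatorname{tr}(a_i)\,\chi(1-1_i)$.

\subsection{Positive maps on general cones}

Woronowicz's existence theorem is a theorem about ordered vector spaces. Its finite dimensional form is not. The following example has a dimension count of the same type as the Cuntz isometry examples in \cite{K19,P22}.

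\begin{prop}
Let $E_+\subseteq\R^4$ be the convex cone generated by the curve
\[
\theta\mapsto(2-\cos2\theta,\ \cos\theta,\ \sin\theta,\ \sin2\theta).
\]
No unital positive map $\R^4\to SM_n(\C)$ is nonextendible, for any $n\ge1$.
\end{prop}

\begin{proof}
Put $\zeta=e^{i\theta}$. The four coordinate functions span the space of trigonometric polynomials $\sum_{|j|\le2}a_j\zeta^j$ on which $\Lambda=a_0+2a_2+2a_{-2}$ vanishes. Lemma \ref{lem:DiSub} holds for this space, with $2-\cos2\theta$ in place of $1+\rho$.

Let $L$ be a unital positive map of size $n$. The matrix Fej\'er-Riesz theorem \cite{RR85} gives $L=F^*F$ on the circle, where $F$ is an outer $r\times n$ matrix polynomial in $\zeta$ of degree at most two. In particular $F(\zeta)$ has rank $r$ for almost every $\zeta$, and $r\le n$. On the $\C^r$-valued polynomials of degree at most two, the Hermitian form $\Lambda(f^*g)$ has matrix
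\[
\begin{pmatrix}1&0&2\\0&1&0\\2&0&1\end{pmatrix}\otimes I_r,
\]
so its signature is $(2r,r)$. The subspace $F\C^n$ is isotropic and has dimension $n$. Hence $n\le r$, so $r=n$, and the orthogonal complement of $F\C^n$ for this form has dimension $2n$.

For $g$ in this complement, the entries of $\beta=F^*g$ are annihilated by $\Lambda$, and $\beta\beta^*\preceq|g|^2L$. So $\beta\in\fK_L$. The map $g\mapsto F^*g$ is injective, and therefore $\dft L\ge n$.
\end{proof}

The extreme rays of this cone lie on a curve. The grids of Section \ref{sec:Anchors} need at least a two dimensional family of extreme rays.

\subsection{Alternative contexts}

The unital positive maps on $M_k$ are the unital completely positive maps on the operator system $\mathrm{OMAX}(M_k)$ of \cite{PTT11}. Nonextendible maps are its maximal maps in the sense of \cite{DM05}, and the irreducible ones are its boundary representations in the sense of Arveson \cite{A69}, see \cite{DK15,EHKM18}. Davidson and Kennedy \cite{DK15} showed that every operator system is completely normed by its boundary representations. Theorem \ref{thm:Span} shows that for $\mathrm{OMAX}(M_k)$ the finite dimensional ones suffice. In particular its $C^*$-envelope is residually finite dimensional.

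In quantum information, a state $\varrho\in M_k\otimes M_n$ is separable if and only if $(\phi\otimes\mathrm{id})(\varrho)\succeq0$ for all positive maps $\phi:M_k\to M_n$ \cite{HHH96}. By Theorem \ref{thm:Span} it is equivalent to test only the irreducible nonextendible maps of size at most $mk^2n$. The theorem also shows that every map on an extreme ray of the cone of positive maps $M_k\to M_n$ has the form $W^*\psi(\cdot)W$ for a single such map $\psi$.

\section{Appendix}

\subsection{Persistence of nondegenerate zeros}

The following is a standard application of the implicit function theorem.

\begin{lemma}\label{lem:Persist}
Let $z_1,\dots,z_J\in\R^d$ be distinct, and let $F_t(x)\in SM_m(\R)$ depend smoothly on $(x,t)$ near each $(z_j,0)$. Suppose that $z_j$ is a nondegenerate zero of $F_0$ with null vector $\xi_j$. Let $\Delta_1,\dots,\Delta_J\in SM_m(\R)$ be such that $\xi_j^T\Delta_i\xi_j$ is $1$ for $i=j$ and $0$ otherwise.

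Then there are arbitrarily small balls $U_j$ about $z_j$ and smooth functions $s_j(t)$, $z_j(t)$, $\xi_j(t)$, with values $0$, $z_j$, $\xi_j$ at $t=0$, such that for small $|t|$ the matrix
\[
F_t+\sum_is_i(t)\Delta_i
\]
is positive definite on $U_j\setminus\{z_j(t)\}$ and has a nondegenerate zero at $z_j(t)$ with null vector $\xi_j(t)$. One may arrange that $\xi_j(t)-\xi_j\perp\xi_j$.

If $F_{-t}=\Sigma F_t\Sigma^T$ for a constant orthogonal matrix $\Sigma$ which commutes with every $\Delta_i$, then the functions $s_j$ and $z_j$ are even.
\end{lemma}

\begin{proof}
Let $\mu(x,t,s)$ be the least eigenvalue of $F_t(x)+\sum s_i\Delta_i$. Near $(z_j,0,0)$ this eigenvalue is simple, so it and a corresponding eigenvector are smooth. Its Hessian in $x$ is positive definite at $(z_j,0,0)$. Hence the Hessian is positive definite on a small ball $U_j$ for all small $(t,s)$.

By the implicit function theorem, $\mu(\,\cdot\,,t,s)$ has a critical point $y_j(t,s)\in U_j$ which depends smoothly on $(t,s)$. It is the unique minimizer on $U_j$. Put $\mu_j(t,s)=\mu(y_j(t,s),t,s)$. Then
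\[
\mu_j(0,0)=0,\qquad \frac{\partial\mu_j}{\partial s_i}(0,0)=\frac{\xi_j^T\Delta_i\xi_j}{|\xi_j|^2}.
\]
This Jacobian is invertible. So the equations $\mu_1=\dots=\mu_J=0$ have a unique small solution $s=s(t)$, and it is smooth. Take $z_j(t)=y_j(t,s(t))$ and let $\xi_j(t)$ be the suitably normalized eigenvector. Under the last hypothesis $\mu$ is even in $t$, and uniqueness shows that $s(t)$ and $z_j(t)$ are even.
\end{proof}

\end{document}
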